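\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newcommand{\Th}{\Theta^k_\infty}
\newcommand{\Lad}{\mathscr{L}^k_\infty}
\newcommand{\Exc}{\mathscr{X}_\infty}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{Unavoidable Induced Subgraphs of Infinite $k$-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Ramsey and K\"onig, every infinite connected graph has an infinite clique, an infinite star, or a ray as an induced subgraph. Allred, Ding, and Oporowski found the corresponding list for $2$-connected graphs. We find it for every $k$, by characterizing the graphs that have an infinite $k$-connected set in terms of their induced subgraphs. We also show that the list is minimal, and we prove a version in which the set is prescribed.
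\end{abstract}

\section{Introduction}\label{sec:intro}

We follow \cite{diestel} for undefined terms. Graphs are simple and may have any cardinality, paths are finite, and $k$ is a positive integer.

Our starting point is a consequence of Ramsey's Theorem \cite{ramsey} and K\"onig's Infinity Lemma \cite{konig}. Here the subscript $\infty$ stands for countable infinity.

\begin{theorem}\label{thm:one}
Every infinite connected graph has an induced $K_\infty$, $K_{1,\infty}$, or ray.
\end{theorem}

Allred, Ding, and Oporowski \cite{ado} proved the analog for $2$-connected graphs, having treated finite graphs in \cite{adofinite}. Their list uses the following graphs. A member of $\Theta_\infty$ consists of infinitely many internally disjoint paths between two vertices. In the fans of $\mathscr F_\infty$ and $\mathscr F^\Delta_\infty$, a vertex is joined to a ray by infinitely many paths, which attach to the ray at single vertices or at triangles, respectively. In the ladders of $\mathscr L_\infty$, $\mathscr L^\Delta_\infty$, and $\mathscr L^{\nabla\Delta}_\infty$, two rays are joined by infinitely many paths, which attach at triangles on neither, one, or both of the rays. An \emph{infinite slim ladder} is a locally finite graph formed by two disjoint rays $p_1p_2\ldots$ and $q_1q_2\ldots$ and infinitely many edges between them, among them $p_1q_1$, where any two such edges $p_iq_j$ and $p_{i'}q_{j'}$ satisfy $(i-i')(j-j')\ge-1$.

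\begin{theorem}[\cite{ado}]\label{thm:ado}
Every infinite $2$-connected graph has an induced subgraph that is $K_\infty$, an infinite slim ladder, or a member of $\Theta_\infty\cup\mathscr F_\infty\cup\mathscr F^\Delta_\infty\cup\mathscr L_\infty\cup\mathscr L^\Delta_\infty\cup\mathscr L^{\nabla\Delta}_\infty$.
\end{theorem}

Allred and Ellingham \cite{ae} have since determined the unavoidable induced subgraphs of $2$-edge-connected graphs. As they report, no result of this kind was known for higher connectivity.

For $k\ge3$, one cannot usefully require the unavoidable graphs to be $k$-connected themselves. A $k$-regular $k$-connected graph has no proper $k$-connected subgraph, so every infinite one would have to be listed. We therefore use a standard relaxation. An infinite set $U\subseteq V(G)$ is \emph{$k$-connected in $G$} if, whenever $Z_1,Z_2\subseteq U$ and $|Z_1|=|Z_2|\le k$, there are $|Z_1|$ disjoint paths from $Z_1$ to $Z_2$ in $G$. By Menger's Theorem, every infinite set of vertices in a $k$-connected graph has this property.

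For weaker containment relations, the answer is known for all $k$. Oporowski, Oxley, and Thomas \cite{oot} found the unavoidable minors of infinite essentially $k$-connected graphs, and Chun and Ding \cite{cd} treated topological minors. Gollin and Heuer \cite{gh} characterized the $k$-connected sets of each infinite cardinality by minors and topological minors. In the countable case, the graphs that arise are built around $\ell$ rays and $k-\ell$ vertices of infinite degree, and ours follow this pattern. These results do not control the remaining edges of the host graph, and doing so is the purpose of this paper.

We now define two families, which generalize stars and rays. A \emph{colored graph} is a graph with a finite list of vertex sets, called \emph{colors}. Colors may overlap, and induced subgraphs inherit them. To \emph{add hubs} for the colors $N_1,\dots,N_d$ is to add vertices $h_1,\dots,h_d$, to join each $h_j$ to the vertices of $N_j$, and to add an arbitrary set of edges between the $h_j$.

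A \emph{connector} is a finite connected colored graph that meets every color and has no proper connected induced subgraph that does so. Equivalently, it is finite and connected, it meets every color, and each of its vertices is a cutvertex or is the only vertex of some color. With two colors, a connector is a path. With three, it is a path, a subdivided claw, or a triangle with a possibly trivial path attached at each vertex. Let $\Th$ consist of the graphs obtained by adding $k$ hubs to a disjoint union of countably infinitely many connectors with $k$ colors.

\begin{definition}\label{def:ladder}
Let $\ell\ge1$. An \emph{$\ell$-rail ladder} is a graph with $\ell$ disjoint rays, called \emph{rails}, and a sequence of vertex sets $S_0,S_1,\ldots$ satisfying the following.
\begin{enumerate}[label=(L\arabic*),leftmargin=13mm]
\item\label{L1} The set $S_0$ consists of the initial vertices of the rails. Each $S_n$ arises from $S_{n-1}$ by replacing one or more vertices by their successors on the rails, and every rail vertex lies in some $S_n$. The sets $W_n=S_{n-1}\cup S_n$ are called \emph{windows}.
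\item\label{L2} Any two adjacent rail vertices lie in a common window.
\item\label{L3} Each component that remains after deleting the rails is a path, called a \emph{rung}. A rung has a neighbor on the rails, but none of its internal vertices does. Each rung is assigned a window that contains all its neighbors on the rails, and distinct rungs are assigned distinct windows.
\end{enumerate}
\end{definition}

Such a ladder is locally finite. The \emph{tasks} of a colored ladder are its colors and the partitions of its set of rails into two nonempty classes. A color is \emph{performed} by each rail vertex in it and by each rung that meets it. A partition is performed by each edge between rails of different classes and by each rung with neighbors on rails of both classes. The ladder is \emph{complete} if every task has infinitely many performers. Two rungs are of the same \emph{kind} if they perform the same tasks, so there are only finitely many kinds.

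\begin{definition}\label{def:lean}
A complete ladder is \emph{lean} if each kind of rung occurs infinitely often and has a \emph{private task}. This is a task that is performed by the rungs of that kind and by nothing else, and for which each of these rungs can be written as $q_1\ldots q_s$, with $s\ge1$, so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If the task is a color, then $q_s$ is the only vertex of the rung in that color, and $q_1$ is the only one with a neighbor on the rails. We call the rung a \emph{spoke}.
\item If the task is a partition, then $q_1$ is the only vertex of the rung with a neighbor on a rail of the first class, and $q_s$ is the only one with a neighbor on a rail of the second class. We call the rung a \emph{bar}.
\end{enumerate}
\end{definition}

A lean ladder may have no rungs at all. Let $\Lad$ consist of the graphs obtained, for some $\ell\in\{1,\dots,k\}$, by adding $k-\ell$ hubs to a lean $\ell$-rail ladder with $k-\ell$ colors. See Figure~\ref{fig:ladders}.

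\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,v/.style={circle,fill,inner sep=0pt,minimum size=1.4mm}]
\foreach \y in {2,1,-.5} {\draw (0,\y)--(6.4,\y); \draw[dotted,thick] (6.5,\y)--(7,\y);}
\foreach \x in {0,...,6} {\node[v] at (\x,2) {}; \node[v] at (\x,1) {};}
\node[v] at (0,-.5) {};
\foreach \x in {0,2,4} {
 \draw (\x,2)--(\x+1,1); \draw (\x,1)--(\x+1,2);
 \draw (\x+1,1)--(\x+1.5,.6)--(\x+2,1);
 \draw[line width=.8mm] (\x+1.5,.6)--(\x+1.5,-.5);
 \node[v] at (\x+1.5,.6) {}; \node[v] at (\x+1.5,-.5) {};}
\begin{scope}[xshift=9cm]
\draw (0,1)--(6.4,1); \draw[dotted,thick] (6.5,1)--(7,1);
\foreach \x in {0,...,6} {\node[v] at (\x,1) {};}
\node[v,label=above:$h_1$] at (3,2) {};
\node[v,label=below:$h_2$] at (3,-.5) {};
\foreach \x in {0,2,4} {
 \draw (3,2)--(\x,1);
 \draw (\x+1,1)--(\x+1.5,.6)--(\x+2,1);
 \draw[line width=.8mm] (\x+1.5,.6)--(3,-.5);
 \node[v] at (\x+1.5,.6) {};}
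\end{scope}
\end{tikzpicture}
\caption{Two members of $\mathscr L^3_\infty$: three rails with bars, and one rail with two hubs and spokes. Heavy lines are paths.}
\label{fig:ladders}
\end{figure}

Our main result is the following.

\begin{theorem}\label{thm:main}
A graph has an infinite $k$-connected set if and only if it contains $K_\infty$ or a member of $\Th\cup\Lad$ as an induced subgraph. In particular, every infinite $k$-connected graph contains one of these as an induced subgraph.
\end{theorem}

The cases $k=1$ and $k=2$ yield Theorems~\ref{thm:one} and~\ref{thm:ado}. We deduce Theorem~\ref{thm:main} from a stronger statement, in which the $k$-connected set is prescribed. The \emph{rooted} members of $\Th$ and $\Lad$ are defined as above, but with one more color. This color receives no hub, and its vertices are the \emph{roots}.

Three further types of graph are now needed. Take disjoint, possibly trivial, paths $P_1,P_2,\ldots$, where $P_i$ runs from a root $u_i$ to a vertex $y_i$. For the first type, make the $y_i$ pairwise adjacent. For the other two, add instead new vertices $w_1,w_2,\ldots$, either pairwise adjacent or pairwise nonadjacent, and join $y_i$ to $w_j$ whenever $i\le j$. Let $\Exc$ be the family of graphs of these three types.

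\begin{theorem}\label{thm:rooted}
A set $U\subseteq V(G)$ has an infinite subset that is $k$-connected in $G$ if and only if $G$ contains, as an induced subgraph with all its roots in $U$, a rooted member of $\Th\cup\Lad$ or a member of $\Exc$.
\end{theorem}

This is an induced counterpart of the countable case of the theorem of Gollin and Heuer. For $k=1$, it is an induced form of the Star-Comb Lemma. A different extension of that lemma, to subgraphs of $2$-connected graphs, is due to Georgakopoulos \cite{georgakopoulos}.

The next theorem shows that the graphs in our list cannot be simplified.

\begin{theorem}\label{thm:minimal}
Let $H\in\Th\cup\Lad$, and let $H'$ be an induced subgraph of $H$. Then $H'$ has an infinite $k$-connected set if and only if $H'$ contains every hub and
\begin{enumerate}[label=\textup{(\roman*)}]
\item infinitely many entire connectors, when $H\in\Th$;
\item all but finitely many rail vertices and infinitely many entire rungs of each kind, when $H\in\Lad$.
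\end{enumerate}
The same holds for rooted $H$ and $k$-connected sets of roots. Moreover, $H$ has no infinite $(k+1)$-connected set.
\end{theorem}

We also obtain a sharp bound whose statement needs none of these definitions.

\begin{corollary}\label{cor:tw}
Let $G$ have an infinite $k$-connected set and no infinite clique. Then $G$ has an induced subgraph that has an infinite $k$-connected set, at most $k$ vertices of infinite degree, and tree-width at most $2k-1$. The bound $2k-1$ is best possible for every $k$.
\end{corollary}

All these results concern infinite graphs. We do not obtain a finite analog for $k\ge3$.

In Section~\ref{sec:inf}, we either find a member of $\Th\cup\Exc$ or pass to an induced subgraph that is locally finite apart from fewer than $k$ vertices. This is the central step. In Section~\ref{sec:locfin}, we find lean ladders in locally finite graphs. In Section~\ref{sec:proofs}, we prove the results stated above and recover Theorem~\ref{thm:ado}.

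\section{Vertices of Infinite Degree}\label{sec:inf}

We write \emph{almost all} for ``all but finitely many,'' and $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. Two disjoint sets are \emph{anticomplete} if no edge joins them. A \emph{comb} is a ray, its \emph{spine}, together with infinitely many disjoint, possibly trivial, paths that have exactly their first vertices on the spine. The last vertices of these paths are its \emph{teeth}. Besides Menger's Theorem for a finite number of paths, we use two standard facts. The first is the Star-Comb Lemma, and the second is immediate from the Infinity Lemma.

\begin{lemma}[{\cite[Lemma 8.2.2]{diestel}}]\label{lem:starcomb}
If $U$ is an infinite set of vertices in a connected graph, then the graph contains a comb with all teeth in $U$ or a subdivided infinite star with all leaves in $U$.
\end{lemma}

\begin{observation}\label{obs:compact}
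Let $S$ be a finite set of vertices in a locally finite graph. If for every $n$ there are $\ell$ disjoint paths of length $n$ starting in $S$, then there are $\ell$ disjoint rays starting in $S$.
\end{observation}

Finitely many rays in a colored graph $F$ are \emph{tied} if, for every finite $X\subseteq V(F)$, some component of $F-X$ contains a tail of each ray and meets every color. In that case $F-X$ has a finite connected set that meets every ray and every color.

For the rest of this section, $U$ is an infinite $k$-connected set in a graph $G$.

\begin{definition}
Let $D\subseteq V(G)$ be finite. A \emph{$D$-family} is an infinite sequence of disjoint finite connected sets in $G-D$, each of which meets $U$ and meets $N(h)$ for every $h\in D$. A \emph{frame} is a pair $(D,F)$ with $|D|<k$, where $F$ is a locally finite induced subgraph of $G-D$ in which some $k-|D|$ disjoint rays are tied with respect to the colors $U$ and $N(h)$ for $h\in D$.
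\end{definition}

We first suppose that there is a $D$-family with $|D|=k$. Its members need not be bounded in size, so Ramsey's Theorem does not separate them from one another. For instance, in the layered wheels of Sintiari and Trotignon \cite{st}, every vertex has a neighbor in every later layer, although the girth is large. We therefore explore each member starting from $U$, and we compare vertices by how early the exploration meets their neighborhoods. The set $D$ itself may be abandoned in the process.

\begin{lemma}\label{lem:many}
If there is a $D$-family with $|D|=k$, then $G$ has a frame, or $G$ contains, as an induced subgraph with all its roots in $U$, a rooted member of $\Th$ or a member of $\Exc$.
\end{lemma}

\begin{proof}
Let $B_1,B_2,\ldots$ be the family. We work in the countable subgraph induced by $D$ and the sets $B_i$. Order each $B_i$ so that its first vertex is in $U$ and each initial segment is connected. For a vertex $v$, let $t_i(v)$ be the position of the first neighbor of $v$ in $B_i$, and let $t_i(v)=\infty$ if there is none. By a diagonal argument, we may pass to a subsequence with two properties. For each $v$, the value $t_i(v)$ is finite for almost all $i$ or infinite for almost all $i$. For each $v$ and $w$, one of the relations $<$, $=$, $>$ holds between $t_i(v)$ and $t_i(w)$ for almost all $i$.

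Let $Y$ be the set of vertices $v$ with $t_i(v)$ finite for almost all $i$, and note that $D\subseteq Y$. For $v,w\in Y$, write $v\preceq w$ if $t_i(v)\le t_i(w)$ for almost all $i$. This is a total preorder on $Y$. For $v\in Y$, put $Y(v)=\{z\in Y:z\preceq v\}$, and let $B_i(v)$ consist of the first $t_i(v)$ vertices of $B_i$. This set is defined for almost all $i$, and we consider only such $i$. The following holds for every $v\in Y$ and every vertex $z$.
\begin{equation}\label{eq:see}
\parbox{.85\textwidth}{If $z\in Y(v)$, then $z$ has a neighbor in $B_i(v)$ for almost all $i$. If $z\notin Y(v)$, then $z$ has a neighbor in $B_i(v)$ for only finitely many $i$.}
\end{equation}
Let $Y_1=\{v\in Y:|Y(v)|\ge k\}$ and $Y_0=Y\setminus Y_1$. A greatest element of $D$ lies in $Y_1$. Any $k$ elements of $Y$ include one in $Y_1$, so $|Y_0|<k$. Discard the finitely many $B_i$ that meet $Y_0$.

Suppose first that, for some $v\in Y_1$, infinitely many of the sets $B_i(v)$ are disjoint from $Y(v)$. By \eqref{eq:see}, each such set is anticomplete to almost all $B_j(v)$. Choose a $k$-element set $D'\subseteq Y(v)$. By \eqref{eq:see} again, we can greedily select infinitely many of these sets that are pairwise anticomplete and form a $D'$-family. Shrink each to a connector for the colors $U$ and $N(h)$ with $h\in D'$. Together with $D'$, these connectors induce a rooted member of $\Th$. We may therefore assume that
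\begin{equation}\label{eq:self}
\text{for every $v\in Y_1$, almost all of the sets $B_i(v)$ meet $Y(v)$.}
\end{equation}

\smallskip\noindent\emph{Case 1: $Y_1$ has no least element.}
As $Y_1$ is countable, it contains a sequence $v_1\succ v_2\succ\cdots$ such that every element of $Y_1$ is strictly greater than some $v_n$. We choose indices $i_1<i_2<\cdots$ inductively so that the sets $A_n=B_{i_n}(v_n)$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item $A_n$ contains a vertex $y_n\in Y(v_{n+k})$.
\item If $n-k\le m<n$, then $y_m$ has a neighbor in $A_n$.
\item No vertex of $(A_1\cup\dots\cup A_{n-1})\setminus Y(v_n)$ has a neighbor in $A_n$.
\end{enumerate}
Every sufficiently large $i_n$ will do. For (a), apply \eqref{eq:self} to $v_{n+k}$, and note that $B_i(v_{n+k})\subseteq B_i(v_n)$ for almost all $i$. For (b), use \eqref{eq:see} and $y_m\preceq v_{m+k}\preceq v_n$. For (c), apply \eqref{eq:see} to each of the finitely many vertices concerned.

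Let $F$ be induced by $A_1\cup A_2\cup\cdots$. A vertex of $F$ is not in $Y_0$, so it lies outside $Y(v_n)$ for all large $n$. Hence $F$ is locally finite by (c). By (b), there is an edge between $A_m$ and $A_n$ whenever $0<n-m\le k$. So for each $a\in\{1,\dots,k\}$ there is a ray that runs through $A_a,A_{a+k},A_{a+2k},\ldots$ in turn, and these $k$ rays are disjoint. For every $m$, the set $\bigcup_{n\ge m}A_n$ is connected, meets $U$, and contains a tail of each ray. Thus $(\emptyset,F)$ is a frame.

\smallskip\noindent\emph{Case 2: $Y_1$ has a least element $v$.}
Let $K=Y(v)\cap Y_1$ be the set of all least elements of $Y_1$, and let $w_i$ be the last vertex of $B_i(v)$. If $z\in K$, then $t_i(z)=t_i(v)$ for almost all $i$, and for these $i$ the only neighbor of $z$ in $B_i(v)$ is $w_i$. A vertex of $B_j\setminus K$ is not in $Y(v)$. By \eqref{eq:see} and \eqref{eq:self}, we may thus pass to a subsequence in which every $B_i(v)$ meets $K$ and, for $i<j$, the edges between $B_i(v)$ and $B_j(v)$ are exactly the pairs $zw_j$ with $z\in K\cap B_i(v)$.

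Let $y_i$ be the first vertex of $B_i(v)$ in $K$. Within the initial segment of $B_i$ that ends at $y_i$, take a shortest path $P_i$ from the first vertex of $B_i$ to $y_i$. Then $P_i$ is induced, it meets $K$ only in $y_i$, and it contains $w_i$ only if $w_i=y_i$. If $w_i=y_i$ for infinitely many $i$, then the corresponding paths induce a member of $\Exc$ of the first type. Otherwise we may assume that $w_i\ne y_i$ for all $i$, and that either all or none of the $w_i$ are in $K$. Then the paths $P_1,P_3,P_5,\ldots$ and the vertices $w_2,w_4,w_6,\ldots$ induce a member of $\Exc$ of one of the other two types.
\end{proof}

It remains to treat the case in which fewer than $k$ vertices can be used in this way. The nested separators below are a standard device for undominated ends; compare \cite{ado,gh}.

\begin{lemma}\label{lem:few}
Suppose that $|D|<k$, that there is a $D$-family, and that there is no $(D\cup\{v\})$-family for any $v\notin D$. Then $G$ has a frame $(D,F)$.
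\end{lemma}

\begin{proof}
Let $B_1,B_2,\ldots$ be a $D$-family, let $G'=G-D$, and let $\ell=k-|D|$.

For every $v\in V(G')$ there is a finite set $X_v\subseteq V(G')\setminus\{v\}$ such that the component of $G'-X_v$ containing $v$ meets only finitely many $B_i$. Indeed, suppose not. Given any finite $X\subseteq V(G')\setminus\{v\}$, we could then find a set $B_i$ disjoint from $X\cup\{v\}$ and a $v$--$B_i$ path in $G'-X$. Adding the interior of this path to $B_i$ gives a connected set that avoids $X\cup\{v\}$ and meets $N(v)$. Repeating this would produce a $(D\cup\{v\})$-family.

Since $U$ is $k$-connected and $|D|<k$, fewer than $2k$ components of $G'$ meet $U$. So one component contains infinitely many $B_i$. Apply Lemma~\ref{lem:starcomb} to a set with one vertex from each of them. A subdivided star with center $v$ would contradict the choice of $X_v$, so we obtain a comb. Let $R$ be its spine, and keep only those $B_i$ that contain a tooth. For finite $X\subseteq V(G')$, let $C(X)$ be the vertex set of the component of $G'-X$ that contains a tail of $R$. It contains almost all $B_i$.

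Given such an $X$, put $X^*=\bigl(\bigcup_{v\in X}X_v\bigr)\setminus X$. If a path of $G'-X^*$ starts in $X$ and $v$ is its last vertex in $X$, then the path avoids $X_v$ from $v$ onward. So only finitely many $B_i$ can be reached from $X$ in $G'-X^*$. It follows that $X$ is disjoint from $C(X^*)\cup X^*$.

Let $Y_0$ consist of $k$ vertices of $U\setminus D$, and define $C_n=C(Y_{n-1}^*)$ and $Y_n=N_{G'}(C_n)$ for $n\ge1$. Each $Y_n$ is finite, as $Y_n\subseteq Y_{n-1}^*$. The set $C_{n+1}\cup Y_{n+1}$ is connected, avoids $Y_n$, and contains a tail of $R$. Therefore
\[
C_{n+1}\cup Y_{n+1}\subseteq C_n\qquad\text{for all }n\ge1.
\]
For each $n\ge1$, there are $k$ disjoint paths in $G$ from $Y_0$ to $U\cap C_n$, and at least $\ell$ of them avoid $D$. These start outside $C_1$, so they contain $\ell$ disjoint $Y_1$--$Y_n$ paths in $G'[Y_1\cup C_1]$. In particular, $Y_1\ne\emptyset$. Every path of $G'$ from $Y_1$ to $C_n$ meets each of the disjoint sets $Y_1,\dots,Y_n$, and so $\bigcap_nC_n=\emptyset$.

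Call a subset of $Y_1\cup C_1$ \emph{thin} if it has only finitely many vertices outside each $C_n$. A thin set induces a locally finite graph, since each vertex lies outside some $C_n\cup Y_n$ and then has no neighbor in $C_n$.

Put $M_n=C_n\setminus(C_{n+1}\cup Y_{n+1})$, so that $N_{G'}(M_n)\subseteq Y_n\cup Y_{n+1}$. Consider those sets of pairs of vertices of $Y_n\cup Y_{n+1}$ that can be joined by internally disjoint paths with nonempty interiors in $M_n$. There are finitely many such sets of pairs. Select one system of paths for each, and let $E_n\subseteq M_n$ be the finite union of the interiors of the selected paths. The set $V_0=\bigcup_{n\ge1}(Y_n\cup E_n)$ is thin.

Take the $\ell$ disjoint $Y_1$--$Y_n$ paths found above. For each $m$, replace their pieces through $M_m$ by the selected system with the same ends. This gives $\ell$ disjoint paths in $G[V_0]$ that start in $Y_1$ and have at least $n$ vertices each. By Observation~\ref{obs:compact}, the graph $G[V_0]$ has $\ell$ disjoint rays. As $V_0$ is thin, each of them has a tail in every $C_n$.

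Finally, choose for each $n$ a finite connected set $Q_n\subseteq C_n$ that meets all $\ell$ rays and contains some $B_i$. The set $V_0\cup\bigcup_nQ_n$ is thin, so it induces a locally finite graph $F$. Given a finite set $X$, choose $n$ so that $C_n$ avoids $X$ and avoids each ray up to its last vertex in $X$. The component of $F-X$ containing $Q_n$ then contains a tail of each ray and meets every color. Thus $(D,F)$ is a frame.
\end{proof}

\section{Locally Finite Graphs}\label{sec:locfin}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:locfin}
Let $F$ be a locally finite colored graph in which some $\ell\ge1$ disjoint rays are tied. Then $F$ contains a lean $\ell$-rail ladder as an induced subgraph.
\end{theorem}

We build the ladder from finite pieces, each of which performs one task. As in the proof of \cite[Theorem 3.4]{ado}, we make the rails as short as possible and, subject to this, the rung as short as possible.

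Let $Z$ be a finite connected graph, and let $S$ and $T$ be disjoint $\ell$-element subsets of $V(Z)$. A \emph{linkage} is a set of $\ell$ disjoint $S$--$T$ paths, and we assume that one exists. Fix a task, which here is either a nonempty set $N\subseteq V(Z)$ or a partition of $S$ into nonempty sets $A$ and $A'$. For a linkage $\cP$, let $V_A$ and $V_{A'}$ be the sets of vertices on the paths that start in $A$ and in $A'$, respectively. A path $Q$ of $Z-V(\cP)$ \emph{serves} $\cP$ if it meets $N$ and has a neighbor on $\cP$, or, in the second case, if it has neighbors in both $V_A$ and $V_{A'}$. The empty path serves $\cP$ if $\cP$ meets $N$, or, in the second case, if there is an edge between $V_A$ and $V_{A'}$. Since $Z$ is connected, every linkage is served by some path.

\begin{lemma}\label{lem:essential}
Choose a linkage $\cP$ and a path $Q$ serving it so that $|V(\cP)|$ is minimum and, subject to this, $|V(Q)|$ is minimum. Then $Q$ is induced, no internal vertex of $Q$ has a neighbor on $\cP$, and every linkage in $Z'=Z[V(\cP)\cup V(Q)]$ contains all of $V(\cP)$.
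\end{lemma}

\begin{proof}
This is clear if $Q$ is empty, so let $Q=q_1\ldots q_s$ with $s\ge1$. By minimality, $Q$ is induced and may be oriented as follows. If the task is $N$, then $q_s\in N$, and only $q_1$ has a neighbor on $\cP$. If the task is $\{A,A'\}$, then only $q_1$ has a neighbor in $V_A$, and only $q_s$ has a neighbor in $V_{A'}$. In the latter case, $V_A$ is anticomplete to $V_{A'}$, since $Q$ is not empty.

Suppose that a linkage $\cP'$ in $Z'$ misses a vertex $v$ of $\cP$. If the task is $N$, then no $S$--$T$ path of $Z'$ uses any of $q_2,\dots,q_s$. Hence $V(\cP')\subseteq(V(\cP)\setminus\{v\})\cup\{q_1\}$, and equality holds by the choice of $\cP$. But the possibly empty path $Q-q_1$ serves $\cP'$, contrary to the choice of $Q$.

Now let the task be $\{A,A'\}$. By symmetry, we may assume that $v\in V_A$. Every path of $Z'$ from $V_A$ to $V_{A'}$ contains $q_1$, so at most one path of $\cP'$ has an end in each of these sets. The set $V_A$ contains equally many vertices of $S$ and of $T$, so the number of such paths is even, and hence zero. Thus the paths of $\cP'$ that start in $A$ also end in $V_A$, and therefore they lie in $(V_A\setminus\{v\})\cup\{q_1\}$. Together with the paths of $\cP$ that start in $A'$, they form a linkage $\cP''$. By the choice of $\cP$, we have $|V(\cP'')|=|V(\cP)|$, and $q_1$ lies on a path of $\cP''$ that starts in $A$. Then $Q-q_1$ serves $\cP''$, which is again a contradiction.
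\end{proof}

To find windows, we use the lattice of minimum separators, which goes back to Escalante \cite{escalante}. Let $\cP$ be a set of $\ell$ disjoint paths or rays in a graph, each ordered from its initial vertex. A \emph{transversal} is a set consisting of one vertex from each member of $\cP$. Every other vertex of $\cP$ is then \emph{before} or \emph{after} it. Two vertices of $\cP$ are \emph{linked} if they are adjacent, or if both have a neighbor in the same component of the graph obtained by deleting $V(\cP)$. A transversal is a \emph{cut} if no vertex before it is linked to a vertex after it.

Order the transversals coordinatewise. A vertex is before $C\vee C'$ exactly when it is before $C$ or before $C'$, and it is after $C\vee C'$ exactly when it is after both. So the join of two cuts is a cut, and by symmetry so is their meet.

\begin{lemma}\label{lem:chain}
Let $\cP$, $Q$, and $Z'$ be as in Lemma~\ref{lem:essential}, and let $S=S_0<S_1<\dots<S_r=T$ be a maximal chain of cuts of $\cP$ in $Z'$. Then each $S_j$ arises from $S_{j-1}$ by advancing at most one step on each path. Moreover, every set of pairwise linked vertices of $\cP$ is contained in some $S_{j-1}\cup S_j$.
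\end{lemma}

\begin{proof}
Let $v\in V(\cP)$. Since $Z'-v$ has no linkage, Menger's Theorem gives a set $X$ of at most $\ell$ vertices that contains $v$ and meets all $S$--$T$ paths of $Z'$. This set must be a transversal. It is a cut, because two linked vertices on opposite sides of it would yield an $S$--$T$ path avoiding it. If $v$ were after $S_{j-1}$ and before $S_j$, then $(X\vee S_{j-1})\wedge S_j$ would be a cut that contains $v$, and so lies strictly between $S_{j-1}$ and $S_j$. This proves the first assertion.

For each $x\in V(\cP)$, the indices $j$ with $x\in S_{j-1}\cup S_j$ now form a nonempty interval. Suppose that the interval of $x$ ends at $j$ and that the interval of $y$ begins later. Then $x$ is before $S_j$ and $y$ is after $S_j$, so they are not linked. Thus pairwise linked vertices have pairwise intersecting intervals, and such intervals have a common point.
\end{proof}

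\begin{lemma}\label{lem:complete}
Under the hypotheses of Theorem~\ref{thm:locfin}, the graph $F$ contains a complete $\ell$-rail ladder as an induced subgraph.
\end{lemma}

\begin{proof}
By adding $V(F)$ as a color if necessary, we may assume that there is at least one task. Let $S$ be the set of initial vertices of the given rays. Start with the subgraph induced by these rays, and enumerate its vertices. Delete each vertex in turn if what remains still has $\ell$ disjoint rays starting in $S$. Let $M$ be the graph that is left at the end.

For each $n$, only finitely many systems of $\ell$ disjoint paths of length $n$ start in $S$. At every stage at least one of them survives, so one survives in $M$. By Observation~\ref{obs:compact}, the graph $M$ has a set $\mathcal R$ of $\ell$ disjoint rays starting in $S$. By construction, no graph $M-v$ has such a set, so $\mathcal R$ covers $M$. The rays of $\mathcal R$ are tied in $F$, since a component that contains tails of all the given rays contains almost all vertices of $M$.

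Every $v\in V(M)$ lies in a cut of $\mathcal R$ in $M$. Indeed, by Observation~\ref{obs:compact}, there is an $n$ such that $M-v$ does not have $\ell$ disjoint paths of length $n$ starting in $S$. Apply Menger's Theorem in $M-v$ to $S$ and the cofinite set of vertices at distance at least $n$ from $S$ in $M$. We obtain a set of at most $\ell$ vertices that contains $v$ and meets every ray of $M$ starting in $S$. This set is a transversal. It is a cut, since an edge across it would give such a ray avoiding it. By taking joins, we see that every finite subset of $V(M)$ is before some cut.

We next construct cuts $T_0=S,T_1,T_2,\ldots$ and finite connected sets $C_1,C_2,\ldots$. At step $n$, let $X$ consist of $C_1,\dots,C_{n-1}$, the cut $T_{n-1}$, and all vertices before $T_{n-1}$. The set $X\cup N_F(X)$ is finite, so some finite connected set $C_n$ avoids it and meets every ray of $\mathcal R$ and every color. Choose a cut $T_n$ so that all vertices of $M$ in $C_n\cup N_F(C_n)$ are before $T_n$. Let $Z_n$ be the subgraph of $F$ induced by $C_n$ and the subpaths of the rays from $T_{n-1}$ to $T_n$.

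Each $Z_n$ is finite and connected, meets every color, and has a linkage from $T_{n-1}$ to $T_n$. Consecutive graphs $Z_n$ and $Z_{n+1}$ meet exactly in $T_n$, and nonconsecutive ones are disjoint. Moreover, every edge of $F$ with both ends in $\bigcup_nV(Z_n)$ lies in some $Z_n$. For edges of $M$, this holds because the $T_n$ are cuts. For the others, it holds by the choice of $C_n$ and $T_n$.

Label the future rails by their initial vertices in $S$, and list the tasks as $\tau_1,\tau_2,\ldots$ so that each occurs infinitely often. Suppose that linkages in $Z_1,\dots,Z_{n-1}$ have been chosen. They carry the labels to $T_{n-1}$, so $\tau_n$ is either a color or a partition of $T_{n-1}$. Apply Lemma~\ref{lem:essential} to $Z_n$ and $\tau_n$ to obtain $\cP_n$ and $Q_n$.

Let $L$ be the subgraph of $F$ induced by all the $\cP_n$ and $Q_n$. The linkages combine into $\ell$ disjoint rails, and the chains given by Lemma~\ref{lem:chain} combine into a sequence satisfying \ref{L1}. The nonempty paths $Q_n$ are the rungs. Every edge of $L$ lies in a single $Z_n$, so Lemmas~\ref{lem:essential} and~\ref{lem:chain} give \ref{L2} and \ref{L3}, where $Q_n$ is assigned a window from the $n$th chain. Finally, $\tau_n$ has a performer in $Z_n$ for every $n$, so $L$ is complete.
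\end{proof}

The next lemma finishes the proof of Theorem~\ref{thm:locfin}.

\begin{lemma}\label{lem:lean}
Every complete $\ell$-rail ladder contains a lean $\ell$-rail ladder as an induced subgraph.
\end{lemma}

\begin{proof}
Call a task \emph{open} if it has only finitely many performers other than rungs. For a large $n$, delete the rail vertices before $S_n$ and the rungs assigned to $W_1,\dots,W_n$. What remains is a complete ladder in which the open tasks are performed by rungs only.

A \emph{stub} is a subpath of a rung that has a neighbor on the rails. Replacing a rung by one of its stubs preserves \ref{L1}--\ref{L3}. The \emph{trace} of a stub is the set of tasks that it would then perform. Let $\cT$ be the collection of traces that occur in infinitely many rungs. Every open task belongs to a member of $\cT$. Discard the finitely many rungs that contain a stub whose trace is not in $\cT$.

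Let $c$ be an integer larger than the number of tasks. Among the subcollections of $\cT$ that cover the open tasks, choose $\cT_0$ so that $\sum_{T\in\cT_0}c^{|T|}$ is minimum. Then each $T\in\cT_0$ contains an open task $\tau_T$ that lies in no other member of $\cT_0$ and in no member of $\cT$ properly contained in $T$. Otherwise, we could replace $T$ by fewer than $c$ of its proper subsets in $\cT$, possibly none, and so lower the sum while still covering the open tasks.

For each $T\in\cT_0$, choose infinitely many stubs that are minimal with trace $T$, using each rung at most once overall. The rails and the chosen stubs induce a complete ladder, in which $\tau_T$ is performed exactly by the rungs with trace $T$. Let $Q$ be one of these rungs. A stub properly contained in $Q$ has a trace that belongs to $\cT$ and is properly contained in $T$. So it does not perform $\tau_T$. It follows that $Q$ is a spoke if $\tau_T$ is a color, and a bar if $\tau_T$ is a partition. Hence the ladder is lean.
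\end{proof}

\section{Proving Theorems~\ref{thm:main}, \ref{thm:rooted}, and~\ref{thm:minimal}}\label{sec:proofs}

We first check that the listed graphs have the required connectivity.

\begin{lemma}\label{lem:converse}
Let $H$ be a member of $\Th\cup\Exc$, or let $H$ be obtained by adding $k-\ell$ hubs to a complete $\ell$-rail ladder. Then $H$ has an infinite $k$-connected set. If $H$ is rooted, this set can be chosen to consist of roots.
\end{lemma}

\begin{proof}
Suppose first that $H\notin\Exc$. We claim that the graph obtained by deleting the hubs has disjoint finite connected sets $C_1,C_2,\ldots$, each meeting every color and every rail, if there are rails. For $H\in\Th$, take the connectors. For a ladder, it suffices to show that the rails are tied. Given a finite set $X$, take tails of the rails that avoid $X$. For each task, add a performer that avoids $X$ and lies on, joins, or attaches to these tails only. The resulting subgraph is connected, since every partition is performed, and it meets every color. This proves the claim.

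Choose $u_i\in C_i$ for each $i$, taking a root if $H$ is rooted. Let $Z_1$ and $Z_2$ be sets of $m\le k$ chosen vertices, and let $X$ be any set of fewer than $m$ vertices. Then $X$ misses some $C_i$ with $u_i\in Z_1$, some $C_j$ with $u_j\in Z_2$, and one of the $k$ rails and hubs. So $H-X$ has a path from $Z_1$ to $Z_2$. By Menger's Theorem, $\{u_1,u_2,\ldots\}$ is $k$-connected.

For $H\in\Exc$, argue in the same way with the paths $P_i$ in place of the $C_i$, using that distinct $y_i$ and $y_j$ are adjacent or have infinitely many common neighbors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Sufficiency follows from Lemma~\ref{lem:converse}. For necessity, we may assume that $U$ is itself infinite and $k$-connected. Countably many singletons from $U$ form an $\emptyset$-family. Choose $D$ as large as possible subject to $|D|\le k$ and the existence of a $D$-family. By Lemma~\ref{lem:many} if $|D|=k$, and by Lemma~\ref{lem:few} otherwise, either the conclusion holds or $G$ has a frame $(D',F)$. In the latter case, Theorem~\ref{thm:locfin} gives an induced lean ladder in $F$ with $k-|D'|$ rails and with the colors $U$ and $N(h)$ for $h\in D'$. This ladder and $D'$ together induce a rooted member of $\Lad$ with all its roots in $U$.
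\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency again follows from Lemma~\ref{lem:converse}, since $K_\infty\in\Exc$. For necessity, apply Theorem~\ref{thm:rooted} and forget the roots. From a rooted member of $\Th$, we obtain an unrooted one by shrinking the connectors. From a rooted member of $\Lad$, we obtain an unrooted one by Lemma~\ref{lem:lean}. A member of $\Exc$ either contains $K_\infty$ or has the induced subgraph $K_{k,\infty}\in\Th$ on the vertices $y_1,\dots,y_k$ and $w_k,w_{k+1},\ldots$.
\end{proof}

For Theorem~\ref{thm:minimal}, we need a way to rule out $k$-connected sets.

\begin{observation}\label{obs:separate}
Let $U$ be an infinite $k$-connected set, and let $V_1\supseteq V_2\supseteq\cdots$ be vertex sets with empty intersection such that each $V_n\setminus V_{n+1}$ is finite. If $|N(V_n)|<k$ for infinitely many $n$, then $U\cap V_1$ is finite.
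\end{observation}

Indeed, if $U\cap V_1$ is infinite, then for all large $n$ both $V_n$ and $V_1\setminus V_n$ contain $k$ vertices of $U$, and every path between these two sets meets $N(V_n)$. In particular, if the neighborhoods of countably many disjoint finite sets all lie in one set of fewer than $k$ vertices, then only finitely many of these finite sets meet $U$.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
If $H'$ contains everything listed, then it contains a member of $\Th$, or a complete ladder together with all the hubs, and Lemma~\ref{lem:converse} applies. For the converse, let $U$ be an infinite $k$-connected set in $H'$, consisting of roots if $H$ is rooted. Let $D$ be the set of hubs of $H$.

Let $H\in\Th$, and suppose that $H'$ misses a hub or contains only finitely many entire connectors. By the minimality of connectors, almost all components of $H'-D$ that meet $U$ have fewer than $k$ neighbors in $H'$. Infinitely many of them have the same neighborhood, contrary to Observation~\ref{obs:separate}.

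Now let $H\in\Lad$. Let $L_n$ consist of the rail vertices after $S_n$ and the vertices of the rungs assigned to $W_{n+1},W_{n+2},\ldots$. The sets $L_n$ are cofinite and decreasing, and their intersection is empty. By \ref{L2} and \ref{L3}, we have $N_H(L_n)\subseteq S_n\cup D$, where $|S_n\cup D|=k$. Applying Observation~\ref{obs:separate} in $H'$ to the sets $L_n\cap V(H')$, we see that $S_n\cup D\subseteq V(H')$ for almost all $n$. So $H'$ contains all hubs and almost all rail vertices.

Suppose that $H'$ contains only finitely many entire rungs of some kind, and let $\tau$ be the private task of this kind. From now on, consider only $n$ so large that $H'$ contains all rail vertices in $S_n\cup L_n$ and no entire rung of this kind in $L_n$. Call a component of the intersection of $H'$ with a rung \emph{loose} if it has no neighbor on the rails. Loose components have all their neighbors in $D$, and $|D|<k$, so only finitely many of them meet $U$. Let $V_n$ be $L_n\cap V(H')$ with the loose components removed. Then $U\cap V_n$ is infinite.

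If $\tau$ is a color, then its only vertices are the last vertices of the spokes of this kind, so $V_n$ does not meet it. Hence $\tau$ is not the color of the roots. It belongs to a hub $h$, and $N_{H'}(V_n)\subseteq(S_n\cup D)\setminus\{h\}$. This contradicts Observation~\ref{obs:separate}.

If $\tau$ is a partition, then no edge and no part of a rung in $V_n$ joins rails of different classes. So $V_n$ splits into two anticomplete parts, one for each class. The neighbors of either part lie in $D$ or among the vertices of $S_n$ on the rails of its own class, so there are fewer than $k$ of them. One of the parts contains infinitely many vertices of $U$, which again contradicts Observation~\ref{obs:separate}.

For the last assertion, apply Observation~\ref{obs:separate} with $k+1$ in place of $k$, either to the sets $L_n$ or to the unions of all but the first $n$ connectors.
\end{proof}

None of the three types in $\Exc$ can be omitted from Theorem~\ref{thm:rooted} either. A connected induced subgraph with infinitely many roots must contain infinitely many entire paths $P_i$ and, for the last two types, infinitely many $w_j$. It therefore contains an induced graph of the same type.

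\begin{proof}[Proof of Corollary~\ref{cor:tw}]
By Theorem~\ref{thm:main}, the graph $G$ has an induced subgraph $H\in\Th\cup\Lad$, and only the hubs of $H$ have infinite degree. We put the $d$ hubs in every bag, so it suffices to find a tree-decomposition of the rest of $H$ with bags of size at most $2k-d$.

Let $H\in\Th$. A connector has at most $k$ vertices that are not cutvertices. Each vertex of a block either is such a vertex or separates one from the rest of the block. So every block has at most $k$ vertices, and we use the blocks as bags.

Let $H\in\Lad$ have $\ell$ rails, so that $2k-d=2\ell+d$. Start with the ray of bags $W_1,W_2,\ldots$, each of size at most $2\ell$. If $W_n$ is assigned a spoke $q_1\ldots q_s$, then $d\ge1$. Add $q_1$ to this bag, and attach to it a path of bags $\{q_i,q_{i+1}\}$. If $W_n$ is assigned a bar $q_1\ldots q_s$, then $\ell\ge2$, and no edge joins rails in different classes of its private task. Let $S'$ consist of the vertices of $S_n$ on rails of the first class and the vertices of $S_{n-1}$ on rails of the second. Replace the bag $W_n$ by the sequence
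\[
S_{n-1}\cup S'\cup\{q_1\},\quad S'\cup\{q_1,q_2\},\quad\ldots,\quad S'\cup\{q_{s-1},q_s\},\quad S'\cup S_n\cup\{q_s\}.
\]
Each of these has size at most $2\ell$, and we obtain the required decomposition.

For sharpness, take disjoint $k$-element sets $S_0,S_1,\ldots$ and make each $S_{n-1}\cup S_n$ a clique. The resulting graph is $k$-connected and is a lean $k$-rail ladder without rungs. By Theorem~\ref{thm:minimal}, each of its induced subgraphs with an infinite $k$-connected set contains $K_{2k}$, and so has tree-width at least $2k-1$.
\end{proof}

We close by recovering the earlier theorems. For $k=1$, the only member of $\Th$ is $K_{1,\infty}$ and the only member of $\Lad$ is the ray, which gives Theorem~\ref{thm:one}.

For $k=2$, we have $\Theta^2_\infty\subseteq\Theta_\infty$, and a member of $\mathscr L^2_\infty$ has exactly one task. If it has no rungs, then deleting initial segments of the rails leaves a member of $\mathscr F_\infty$ when $\ell=1$, and an infinite slim ladder when $\ell=2$, by \ref{L2}. Otherwise, all its rungs are spokes when $\ell=1$ and bars when $\ell=2$. Each rung has one neighbor or two consecutive neighbors on each rail. Keep infinitely many rungs that agree in these numbers and have disjoint windows, and delete initial segments of the rails. The result belongs to $\mathscr F_\infty\cup\mathscr F^\Delta_\infty$ when $\ell=1$, and to $\mathscr L_\infty\cup\mathscr L^\Delta_\infty\cup\mathscr L^{\nabla\Delta}_\infty$ when $\ell=2$. This is Theorem~\ref{thm:ado}.

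\begin{thebibliography}{99}

\bibitem{adofinite}
S.~Allred, G.~Ding, and B.~Oporowski.
Unavoidable induced subgraphs of large 2-connected graphs.
\emph{SIAM J. Discrete Math.}, 37(2):684--698, 2023.

\bibitem{ado}
S.~Allred, G.~Ding, and B.~Oporowski.
Unavoidable induced subgraphs of infinite 2-connected graphs.
arXiv:2211.06416.

\bibitem{ae}
S.~Allred and M.~N. Ellingham.
Unavoidable substructures in large and infinite 2-edge-connected graphs.
arXiv:2503.21574, version of June 2026.

\bibitem{cd}
C.~Chun and G.~Ding.
Unavoidable topological minors of infinite graphs.
\emph{Discrete Math.}, 310:3512--3522, 2010.

\bibitem{diestel}
R.~Diestel.
\emph{Graph Theory}.
Springer, fifth edition, 2017.

\bibitem{escalante}
F.~Escalante.
Schnittverb\"ande in Graphen.
\emph{Abh. Math. Sem. Univ. Hamburg}, 38:199--220, 1972.

\bibitem{georgakopoulos}
A.~Georgakopoulos.
The excluded minors for embeddability into a compact surface.
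arXiv:2301.11042.

\bibitem{gh}
J.~P. Gollin and K.~Heuer.
Characterising $k$-connected sets in infinite graphs.
\emph{J. Combin. Theory Ser. B}, 157:451--499, 2022.

\bibitem{konig}
D.~K\"onig.
\"Uber eine Schlussweise aus dem Endlichen ins Unendliche.
\emph{Acta Sci. Math. (Szeged)}, 3:121--130, 1927.

\bibitem{oot}
B.~Oporowski, J.~Oxley, and R.~Thomas.
Typical subgraphs of 3- and 4-connected graphs.
\emph{J. Combin. Theory Ser. B}, 57(2):239--257, 1993.

\bibitem{ramsey}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem{st}
N.~L.~D. Sintiari and N.~Trotignon.
(Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels.
arXiv:1906.10998.

\end{thebibliography}
\end{document}
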